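\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\e}{\mathbf{e}}
\newcommand\les{\lesssim}
\newcommand\ges{\gtrsim}
\newcommand\R{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\one{\mathbf{1}}
\newcommand\cB{\mathcal{B}}
\newcommand\cN{\mathcal{N}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A resolution space for the bilinear $L^2$ theory]{A resolution space for the bilinear $L^2$ theory of Schr\"odinger equations and the limits of transference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejenaru recently constructed a two-parameter family of spaces which reproduce the dyadic bilinear $L^2_{t,x}$ estimate for free Schr\"odinger waves, and whose duals are admissible spaces of forcing terms. We construct, in every dimension, a single Galilean and scale invariant space with the same duality property which reproduces the Ozawa--Tsutsumi null form estimate, in every direction and with no frequency localization. As a consequence it inherits the bilinear estimate for any two balls or parallel boxes with the optimal free constant, up to a dimensional factor. The construction also applies to transversal interactions of general dispersive flows, including the wave equation. Finally, we show that a complete transference theory is impossible: a trilinear $L^2_{t,x}$ estimate suffers a logarithmic loss in every resolution space which has the duality property and admits smooth frequency cut-offs.
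\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the transference problem for dispersive equations. One looks for a function space which is large enough to contain solutions of nonlinear equations, and small enough to obey the multilinear estimates of free waves. The model estimate goes back to Bourgain \cite{Bo}: if $n\ge2$ and $f,g$ have frequencies $\approx 2^{k_1}$ and $\approx 2^{k_2}$, with $k_1\le k_2$, then
\begin{equation}\label{bilS}
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2(\R^{1+n})}\les 2^{\frac{(n-1)k_1-k_2}{2}}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}

Two things are asked of a resolution space $X$. Estimates such as \eqref{bilS} should hold for all its elements. In addition, a forcing term which is bounded as a functional on $X$ should produce a solution in $X$. We call this the \emph{duality property}; it is written $X^*\subset Y$ in \cite{Be}. The two requirements compete. The space $U^2_\Delta$ meets the first and $V^2_\Delta$ the second, and the usual passage from one to the other costs a logarithm \cite{HHK}.

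Bejenaru \cite[Theorems 1.1 and 1.2]{Be} was the first to meet both for \eqref{bilS}. For $n\ge2$ he built spaces $X_{k,m}$, indexed by a dyadic frequency and a modulation threshold, which have the duality property and for which \eqref{bilS} holds on $X_{k_1,2k_1}\times X_{k_2,2k_1}$. His work leaves three questions. Can one transfer the finer bilinear estimates, which see the position and shape of the Fourier supports? Can one treat other flows, as he anticipates? And can one reach the ideal situation described in \cite[Section 1]{Be}, where a space with the duality property transfers every multilinear estimate? We answer the first two positively and the third negatively.

Our starting point is an identity which is stronger than \eqref{bilS}. For a unit vector $\e\in\R^n$ let
\[
\cN_\e(u,v)(t,s,x',y')=|D_s|^{\frac12}\big[u(t,x'+s\e)\,\overline{v(t,y'+s\e)}\big],\qquad s\in\R,\quad x',y'\in\e^\perp .
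\]
When $n=1$ this is just $|D|^{\frac12}(u\bar v)$. For all $f,g\in L^2(\R^n)$,
\begin{equation}\label{OT}
\|\cN_\e(e^{it\Delta}f,e^{it\Delta}g)\|_{L^2}=2^{-\frac12}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
This is due to Ozawa and Tsutsumi \cite{OT} for $n=1$, and the general case is its vector valued form. Planchon and Vega \cite{PV} showed that directional identities of this type imply \eqref{bilS}.

For each $n\ge1$ we construct one Banach space $X$ of functions $u:\R\to L^2(\R^n)$. Its norm is invariant under translations, rotations, Galilean transformations and the $L^2$ scaling, and the following two theorems hold.

\begin{theorem}\label{MTbil}
For all $u,v\in X$,
\begin{equation}\label{null}
\sup_{|\e|=1}\|\cN_\e(u,v)\|_{L^2}\les\|u\|_X\|v\|_X .
\end{equation}
\end{theorem}

\begin{theorem}\label{MTl}
i) We have continuous embeddings $U^2_\Delta\subset X\subset V^2_\Delta$, and $\|e^{it\Delta}f\|_X\les\|f\|_{L^2}$. If $n\ge3$, then also $\|u\|_{L^2_tL^{2n/(n-2)}_x}\le\|u\|_X$.

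ii) Let $F\in L^1_{t,loc}L^2_x$ satisfy $|\la F,\phi\ra|\le C\|\phi\|_X$ for all $\phi\in X$ with compact support in time. Then the solution of
\[
(i\partial_t+\Delta)u=F,\qquad u(0)=0,
\]
satisfies $\|u\|_X\les C$.
\end{theorem}

There is no frequency localization in \eqref{null}, so the interactions at all scales and positions are summed without loss. To state what this gives for products, let $C(A,B)\in[0,\infty]$ be the best constant in
\[
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2_{t,x}}\le C(A,B)\|f\|_{L^2}\|g\|_{L^2}
\]
for $f$ localized in frequency in $A$ and $g$ in $B$.

\begin{theorem}\label{Topt}
Let $A,B\subset\R^n$ be open and let $M\ge1$. If $n\ge2$, assume that there is a rectangular box $R$, centered at the origin and with shortest side $\lambda$, such that
\begin{itemize}
\item[a)] $(A-A)\cap(B-B)\subset MR$;
\item[b)] each point of $A$ is within distance $M\lambda$ of a translate of $R$ contained in $A$, and likewise for $B$.
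\end{itemize}
Then for all $u,v\in X$ localized in $A$ and $B$ respectively,
\begin{equation}\label{opt}
\|uv\|_{L^2_{t,x}}\les_M C(A,B)\|u\|_X\|v\|_X .
\end{equation}
\end{theorem}

The hypotheses hold, with $M$ depending only on $n$, for any two balls or dyadic annuli, whatever their centers and radii. They also hold for any two boxes with parallel sides, whatever their eccentricities. In particular, the two main theorems of \cite{Be} hold with all the $X_{k,m}$ replaced by $X$. Arbitrary bounded open convex sets are covered after a small thickening. Indeed, let $L=(A-A)\cap(B-B)$ and $0<\epsilon\le1$. John's theorem gives a box with $R\subset\epsilon L\subset 2nR$. Applying the theorem to $A+R$ and $B+R$, we get \eqref{opt} with a constant $\les_\epsilon C(A+\epsilon L,B+\epsilon L)$.

Next we consider general flows $e^{-it\Phi(D)}$, with $\Phi:\R^n\to\R$ a Borel function. Let $A,B$ be centrally symmetric convex bodies with arbitrary centers. We write $3A$ for the concentric dilate, and $\|\cdot\|_A$ for the norm whose unit ball is a translate of $A$. Fix $M\ge1$. We call $(\Phi,A)$ and $(\Psi,B)$ \emph{transversal} in the direction $\e$ with speed $\mu>0$ if $\Phi\in C^2(3A)$, $\Psi\in C^2(3B)$ and, for $\xi\in3A$ and $\eta\in3B$,
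\begin{equation}\label{trans}
\begin{gathered}
\mu\le|\partial_\e\Phi(\xi)-\partial_\e\Psi(\eta)|\le M\mu,\\
|\partial_\e^2\Phi(\xi)|\le M\mu\|\e\|_A,\qquad |\partial_\e^2\Psi(\eta)|\le M\mu\|\e\|_B .
\end{gathered}
\end{equation}
Let $\pi_\e$ be the orthogonal projection onto $\e^\perp$.

\begin{theorem}\label{Tgen}
Fix $M$. To each $\Phi$ one can associate a translation invariant Banach space $X_\Phi$, with $U^2_\Phi\subset X_\Phi\subset V^2_\Phi$, which contains the free waves and satisfies Theorem \ref{MTl} ii) for $i\partial_t-\Phi(D)$. Whenever \eqref{trans} holds and $u,v$ are localized in $A,B$,
\begin{equation}\label{bilG}
\|uv\|_{L^2_{t,x}}\les\Big(\frac{\min(|\pi_\e A|,|\pi_\e B|)}{\mu}\Big)^{\frac12}\|u\|_{X_\Phi}\|v\|_{X_\Psi}.
\end{equation}
All constants depend only on $n$ and $M$.
\end{theorem}

The space $X_\Phi$ does not depend on $\Psi$, $A$, $B$, $\e$ or $\mu$. For the wave equation we obtain the bilinear estimate at all frequencies and angles in a single space, see Section \ref{swave}.

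Our last result shows that the ideal situation cannot be reached.

\begin{theorem}\label{Tneg}
Let $n\ge2$. For small $\delta>0$ there are sets $A_1,A_2,A_3\subset\{|\xi|\le2\}$ such that
\begin{equation}\label{tri}
\Big\|\prod_{j=1}^3e^{it\Delta}f_j\Big\|_{L^2_{t,x}}\les\delta^{\frac n2}\prod_{j=1}^3\|f_j\|_{L^2}
\end{equation}
for $f_j$ localized in $A_j$, and such that the following holds. Let $Z$ be a normed space of bounded measurable functions $\R\to L^2$. Assume that $\|e^{it\Delta}f\|_Z\les\|f\|_{L^2}$, that Theorem \ref{MTl} ii) holds for $Z$, and that each spatial multiplier with a $C_c^\infty$ symbol is bounded on $Z$. If
\begin{equation}\label{triZ}
\|u_1u_2u_3\|_{L^2_{t,x}}\le K\delta^{\frac n2}\|u_1\|_Z\|u_2\|_Z\|u_3\|_Z
\end{equation}
for all $u_j\in Z$ localized in $A_j$, then $K\ges(\log\frac1\delta)^{\frac12}$.
\end{theorem}

Let us compare these results with other work on transference. Candy \cite{Ca} transferred bilinear $L^p$ estimates with $p<2$ to $V^2$. For the wave equation he also obtained the $L^2$ estimate with one factor in $U^2$ and the other in $V^2$, which Candy and Herr \cite{CH} applied to wave maps. The frame spaces of \cite{Ta,BIKT} give bilinear $L^2$ bounds but, as noted in \cite{Be}, not the duality property. Bejenaru, Borges and Chan \cite{BBC} transferred a trilinear $L^1$ estimate to the low modulation parts of $V^2_\Delta$ functions. They use room in the exponent, and there is no conflict with Theorem \ref{Tneg}. In dimension one, Hadama \cite{Ha} recently proved estimates of Ozawa--Tsutsumi type for flows with time dependent potentials, by bounding the terms of the Dyson series. For the one dimensional Schr\"odinger flow our Proposition \ref{Pret} is a bound for the second such term, and we do not claim that case of it as new.

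We do not know whether the thickening of convex sets can be dropped when $n\ge2$, or whether Theorem \ref{Tneg} has an analogue with convex supports. We do not revisit the nonlinear applications of \cite{Be}.

\subsection{A summary of the key ideas}
The $V^2$ norm measures the distance from $u$ to the free waves on each interval of a partition, and sums the squares. We keep this definition, but measure the distance in a stronger norm, which includes the bilinear estimate against an arbitrary \emph{free} wave. Estimates between a solution and an arbitrary free wave appear, for instance, in the work of Dodson \cite{Do}.

The estimate for two elements of $X$ then follows from Young's argument of removing points from a partition \cite{Yo}. As in rough path theory \cite{Ly,Gu}, we expand to second order. The remainder contains three square summable factors, and this removes the logarithm.

The duality property reduces to one retarded estimate, which is a form of supersmoothness in the sense of Kato and Yajima \cite{KY}. A change of variables turns it into a family of singular integrals on the line. Conversely, a retarded estimate is necessary for the duality property. Theorem \ref{Tneg} comes from a case where it fails, because of the classical logarithmic singularity of the two dimensional resolvent at zero energy.

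\subsection{Notation}
Implicit constants may depend on $n$, and on $M$ when it is present. All Fourier transforms are unitary. A norm $\|\cdot\|$ without a subscript is an $L^2$ norm. A function $u$ is \emph{localized in} $A$ if $\hat u(t)$ vanishes a.e.\ outside $A$ for every $t$, and $P_\Omega$ is the spatial multiplier with symbol $\one_\Omega$. When $n=1$, $\e^\perp$ is a point of unit mass. Intervals need not be open, closed or bounded.

We write $S(t)=S_\Phi(t)=e^{-it\Phi(D)}$, so that $S(t)=e^{it\Delta}$ for $\Phi=|\xi|^2$. The free wave which agrees with $u$ at time $s$ is denoted by
\[
u^s(t)=S(t-s)u(s).
\]

\section{The construction of the resolution space}

\subsection{$U^p$ and $V^p$ spaces}\label{sUV}
We recall these spaces from \cite{KoT,HHK}. We let
\[
\|u\|_{V^2_\Phi}=\sup_t\|u(t)\|+\sup_{t_0<\dots<t_N}\Big(\sum_j\|u(t_{j+1})-u^{t_j}(t_{j+1})\|^2\Big)^{\frac12}.
\]
The space $U^p_\Phi$ is the atomic space with atoms $\sum_j\one_{[t_j,t_{j+1})}S(t)f_j$, where $\sum_j\|f_j\|^p=1$. A function in $V^2_\Phi$ is continuous outside a countable set. After changing it on that set and subtracting a free wave, it belongs to $U^p_\Phi$ for every $p>2$, with a corresponding bound. Hence mixed norm estimates for free waves with an outer norm $L^p_t$, $p>2$, extend to $V^2_\Phi$.

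\subsection{The bilinear operators}
Let $m(\xi,\eta)$ be a bounded real symbol which vanishes when $|(\xi-\eta)\cdot\e|$ is large. For $\zeta\in\R^n$ and $\eta'\in\e^\perp$ set
\[
\cB_{\e,m}(f,g)(\zeta,\eta')=\int_\R m(\eta+\zeta,\eta)\hat f(\eta+\zeta)\overline{\hat g(\eta)}\,dx,\qquad\eta=\eta'+x\e .
\]
By Cauchy--Schwarz, $\cB_{\e,m}$ is bounded from $L^2\times L^2$ to $L^2(\R^n\times\e^\perp)$. We use this only qualitatively. A change of variables gives
\begin{equation}\label{sym}
\|\cB_{\e,m}(f,g)\|=\|\cB_{\e,m^t}(g,f)\|,\qquad m^t(\xi,\eta)=m(\eta,\xi).
\end{equation}

We treat two settings in parallel. Each has its own class of \emph{admissible triples} $(\Psi,\e,m)$.

\smallskip
(S) Here $\Phi=\Psi=|\xi|^2$, the direction $\e$ is arbitrary, and
\[
m(\xi,\eta)=|(\xi-\eta)\cdot\e|^{\frac12}\one_{\{|(\xi-\eta)\cdot\e|\le L\}},\qquad 0<L<\infty .
\]

(T) Here $\Phi$ is given, and $\Psi,A,B,\e,\mu$ are any data satisfying \eqref{trans}. We take
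\[
m(\xi,\eta)=\mu^{\frac12}\chi_A(\xi)\chi_B(\eta),\qquad\chi_A(\xi)=\min\big(1,(2-\|\xi-c_A\|_A)_+\big),
\]
where $c_A$ is the center of $A$.

\smallskip
In both settings, if $(\Psi,\e,m)$ is admissible for $\Phi$, then $(\Phi,\e,m^t)$ is admissible for $\Psi$. For fixed $(\zeta,\eta')$, the symbol $m(\eta+\zeta,\eta)$ is nonzero on an interval of values of $x$. On this interval the phase $\Phi(\eta+\zeta)-\Psi(\eta)$ is monotone, with derivative at least $m^2$ in absolute value. Plancherel's theorem in $t$ therefore gives
\begin{equation}\label{free}
\int_\R\|\cB_{\e,m}(S_\Phi(t)f,S_\Psi(t)g)\|^2dt\le2\pi\|f\|^2\|g\|^2 .
\end{equation}

In setting (S) we write $\cB_\e$ for the operator with $L=\infty$. Then
\begin{gather}
\|\cB_\e(u,v)\|_{L^2}^2=2\pi\|\cN_\e(u,v)\|^2_{L^2},\label{BN}\\
\widehat{f\bar g}(\zeta)=(2\pi)^{-\frac n2}|\zeta\cdot\e|^{-\frac12}\int_{\e^\perp}\cB_\e(f,g)(\zeta,\eta')\,d\eta' .\label{prod}
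\end{gather}
If $f,g$ are localized in $A,B$, only $\eta'\in\pi_\e(B\cap(A-\zeta))$ contributes to \eqref{prod}.

\subsection{Augmenting $V^2$ with estimates against free waves}
A \emph{test operator} is a family
\[
T(t)h=\cB_{\e,m}(h,S_\Psi(t)g),\qquad(\Psi,\e,m)\text{ admissible},\quad\|g\|\le1,
\]
mapping $L^2$ to $E=L^2(\R^n\times\e^\perp)$. In setting (S) with $n\ge3$ we also count as test operators the maps $T(t)=e^{\epsilon\Delta}$, $\epsilon>0$, from $L^2$ to $E=L^{2n/(n-2)}(\R^n)$. For this $E$ we have $\sup_\epsilon\|e^{\epsilon\Delta}u\|_{L^2(I;E)}=\|u\|_{L^2(I;E)}$, and the theorem of Keel and Tao \cite{KeT} states that
\begin{equation}\label{KT}
\|e^{it\Delta}f\|_{L^2_tE}\les\|f\|,\qquad\Big\|\int_t^\infty e^{i(t-s)\Delta}F(s)\,ds\Big\|_{L^2_tE}\les\|F\|_{L^2_tE^*}.
\end{equation}
Every test operator is bounded and norm continuous in $t$. By \eqref{free} and \eqref{KT},
\begin{equation}\label{K1}
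\|T(t)S(t)f\|_{L^2_tE}\les\|f\|\qquad\text{uniformly in }T.
\end{equation}

For a bounded measurable function $u:\R\to L^2$ and an interval $I$, define
\[
N_I(u)=\max\Big(\sup_{t\in I}\|u(t)\|,\ \sup_T\|Tu\|_{L^2(I;E)}\Big),\qquad\osc_I(u)=\inf_{f\in L^2}N_I(u-S(\cdot)f).
\]
The resolution space consists of the functions for which
\begin{equation}\label{defX}
\|u\|_X=N_\R(u)+\sup_{\mathcal I}\Big(\sum_{I\in\mathcal I}\osc_I(u)^2\Big)^{\frac12}
\end{equation}
is finite. Here $\mathcal I$ runs over all finite families of disjoint intervals. Setting (S) gives the space of Theorems \ref{MTbil}--\ref{Topt}, and setting (T) gives $X_\Phi$. We write $X$ for either when the argument is the same.

The stated invariances follow from the definition, using \eqref{BN} in setting (S). By translation invariance and Minkowski's inequality, spatial convolution with an $L^1$ function is bounded on $X$.

By \eqref{K1} we have $\|S(\cdot)f\|_X=N_\R(S(\cdot)f)\les\|f\|$. If $s\in I$, then $\|u(s)-S(s)f\|\le N_I(u-S(\cdot)f)$, and it follows that
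\begin{equation}\label{base}
\osc_I(u)\le N_I(u-u^s)\les\osc_I(u),\qquad s\in I .
\end{equation}

\begin{lemma}\label{Lcat}
i) If $I_j$ are finitely many disjoint intervals and $\psi_j\in X$, then
\[
\Big\|\sum_j\one_{I_j}\psi_j\Big\|_X^2\les\sum_j\|\psi_j\|_X^2 .
\]
ii) $X$ is a Banach space and $U^2_\Phi\subset X\subset V^2_\Phi$.
\end{lemma}

\begin{proof}
i) Let $\phi=\sum_j\one_{I_j}\psi_j$. For every interval $J$, including $J=\R$,
\[
\osc_J(\phi)^2\le N_J(\phi)^2\le\sum_{j:\,I_j\cap J\ne\emptyset}N_\R(\psi_j)^2 .
\]
Take a family of disjoint intervals $J$. Those contained in $I_j$ contribute at most $\|\psi_j\|_X^2$ to $\sum_J\osc_J(\phi)^2$. For the intervals contained in no $I_j$ we use the last display. Each $I_j$ meets at most two of them, and the claim follows.

ii) A Cauchy sequence in $X$ converges uniformly in $L^2$. By Fatou's lemma, each $N_I$ is lower semicontinuous under uniform convergence. Together with \eqref{base} this shows that the sequence converges in $X$. Part i) bounds the atoms of $U^2_\Phi$, which gives the first embedding. For the second, apply \eqref{base} to the intervals $[t_j,t_{j+1}]$, for even and odd $j$ separately.
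\end{proof}

\section{The retarded estimate}

Let $T$ be a test operator and let $G\in L^2_tE^*$ have compact support in time. We set
\[
W_TG(t)=\int_t^\infty S(t-s)T(s)^*G(s)\,ds .
\]

\begin{proposition}\label{Pret}
In both settings, $N_\R(W_TG)\les\|G\|_{L^2_tE^*}$, uniformly in $T$.
\end{proposition}

The proof uses the following lemma, which is proved in the Appendix.

\begin{lemma}\label{Lker}
Let $I,J$ be compact intervals and $\mu_1,\mu_2>0$. Let $\sigma\in C^2(I\times J)$ be real and let $a$ be Lipschitz on $I\times J$. Assume that
\[
|\sigma_x|\approx\mu_1,\quad|\sigma_y|\approx\mu_2,\quad|I||\sigma_{xx}|\les\mu_1,\quad|J||\sigma_{yy}|\les\mu_2,\quad|a|+|I||a_x|+|J||a_y|\les1 .
\]
Then the operator with kernel $(\mu_1\mu_2)^{\frac12}a/(\sigma+i\epsilon)$ maps $L^2(J)$ to $L^2(I)$ with norm $\les1$, uniformly in $\epsilon>0$.
\end{lemma}

We apply it on the rectangles of a product grid. If each row and each column contains $O(1)$ rectangles on which a kernel is nonzero, then uniform bounds on the rectangles give a bound on $L^2(\R)$.

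We now begin the proof of Proposition \ref{Pret}. The bound for $\sup_t\|W_TG(t)\|$ is dual to \eqref{K1}. For the rest, take test operators $T_1,T_2$ and functions $G_1,G_2$ of norm one with compact support in time. Put $h_j(t)=S(-t)T_j(t)^*G_j(t)$. We must show that
\begin{equation}\label{Lam}
\Lambda=\int\la T_2W_{T_1}G_1,G_2\ra\,dt=\iint_{t<s}\la h_1(s),h_2(t)\ra\,ds\,dt=O(1).
\end{equation}
The integral over all $(s,t)$ is $O(1)$ by \eqref{K1}. So the claims for $(T_1,T_2)$ and for $(T_2,T_1)$ are equivalent.

\subsection{Reduction to a kernel on the line}
Let $T_j(t)=\cB_{\e_j,m_j}(\cdot,S_{\Psi_j}(t)g_j)$ for $j=1,2$. Write $\tilde G_j$ for the Fourier transform of $G_j$ in time, and set
\[
H_j(\sigma,\xi,\eta)=\tilde G_j\big(\sigma-\Phi(\xi)+\Psi_j(\eta),\,\xi-\eta,\,\pi_{\e_j}\eta\big)\,\hat g_j(\eta).
\]
The space-time Fourier transform of $h_j$ is $\int m_j(\xi,\eta)H_j(\sigma,\xi,\eta)\,d\eta$. Inserting $e^{-\epsilon(s-t)}$ in \eqref{Lam} and using Plancherel's theorem, we get $\Lambda=i\lim_{\epsilon\downarrow0}\Lambda_\epsilon$, where
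\begin{equation}\label{Leps}
\Lambda_\epsilon=\int\frac{m_1(\xi,\eta_1)m_2(\xi,\eta_2)}{\sigma+i\epsilon}H_1(\sigma,\xi,\eta_1)\overline{H_2(\sigma,\xi,\eta_2)}\,d\eta_1\,d\eta_2\,d\xi\,d\sigma .
\end{equation}
We have two ways of estimating this integral.

For the first, put $\nu_j=(\xi-\eta_j)\cdot\e_j$ and
\[
\Theta_j(\sigma,\xi,\nu)=\int_{\e_j^\perp}\big|H_j\big(\sigma,\xi,\eta'+(\xi\cdot\e_j-\nu)\e_j\big)\big|\,d\eta' .
\]
Apply Cauchy--Schwarz in $\eta'$ to separate $\tilde G_j$ from $\hat g_j$. After integration in $\sigma$, the factor containing $\tilde G_j$ depends only on $(\nu,\pi_{\e_j}\xi)$. Integrating next in $\xi\cdot\e_j$, and then in $(\nu,\pi_{\e_j}\xi)$, we obtain
\begin{equation}\label{Theta}
\|\Theta_j\|_{L^2_{\sigma,\xi,\nu}}\le\|G_j\|\|g_j\|\le1 .
\end{equation}
Since $\nu_j$ is bounded on the support of $m_j$, this shows that \eqref{Leps} converges absolutely.

For the second, we make the measure preserving change of variables
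\begin{equation}\label{cov}
\begin{gathered}
\eta_1=\eta_1'+x\e_1,\qquad\eta_2=\eta_2'+y\e_2,\qquad\xi=p+\eta_1+\eta_2,\\
\sigma=\tau+\Phi(\xi)-\Psi_1(\eta_1)-\Psi_2(\eta_2),
\end{gathered}
\end{equation}
where $\eta_j'\in\e_j^\perp$. Regard $\gamma=(\tau,p,\eta_1',\eta_2')$ as a parameter. Then $H_1\overline{H_2}=q_\gamma(y)\overline{r_\gamma(x)}$, with
\begin{align*}
q_\gamma(y)&=\tilde G_1(\tau-\Psi_2(\eta_2),p+\eta_2,\eta_1')\,\overline{\hat g_2(\eta_2)},\\
r_\gamma(x)&=\tilde G_2(\tau-\Psi_1(\eta_1),p+\eta_1,\eta_2')\,\overline{\hat g_1(\eta_1)} .
\end{align*}
Both $\int\|q_\gamma\|^2d\gamma$ and $\int\|r_\gamma\|^2d\gamma$ are at most one. Thus a part of $m_1m_2/(\sigma+i\epsilon)$ contributes $O(1)$ to \eqref{Leps} if, as a kernel in $(x,y)$, it is bounded on $L^2(\R)$ uniformly in $\gamma$ and $\epsilon$. Where the phases are differentiable,
\begin{equation}\label{grad}
\sigma_x=\partial_{\e_1}\Phi(\xi)-\partial_{\e_1}\Psi_1(\eta_1),\qquad\sigma_y=\partial_{\e_2}\Phi(\xi)-\partial_{\e_2}\Psi_2(\eta_2).
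\end{equation}

\subsection{Setting (S)}
Let $\kappa=\e_1\cdot\e_2$. Choose a smooth $\chi$ with $\one_{[-1/2,1/2]}\le\chi\le\one_{[-1,1]}$, and split \eqref{Leps} using
\[
1=a+(1-a),\qquad a=\chi\Big(\frac{\kappa\sigma}{\nu_1\nu_2}\Big).
\]

On the support of $1-a$ we have $|\nu_1\nu_2|\le2|\sigma|$. So this part is at most
\[
\int\!\!\iint_{|\nu_1\nu_2|\le2|\sigma|}\frac{|\nu_1\nu_2|^{\frac12}}{|\sigma|}\,\Theta_1(\sigma,\xi,\nu_1)\Theta_2(\sigma,\xi,\nu_2)\,d\nu_1\,d\nu_2\,d\xi\,d\sigma .
\]
For fixed $\sigma$, the kernel in $(\nu_1,\nu_2)$ is symmetric and maps $|\nu|^{-1/2}$ to $4|\nu|^{-1/2}$. By Schur's test and \eqref{Theta}, the integral is at most $4$.

For the part containing $a$, fix $\gamma$. By \eqref{cov} and \eqref{grad},
\[
\nu_1=(p+\eta_2')\cdot\e_1+\kappa y,\qquad\nu_2=(p+\eta_1')\cdot\e_2+\kappa x,\qquad\sigma_x=2\nu_1,\qquad\sigma_y=2\nu_2 .
\]
In particular $\sigma_{xx}=\sigma_{yy}=0$. The factor $m_1\le|\nu_1|^{1/2}$ depends only on $y$, and $m_2\le|\nu_2|^{1/2}$ only on $x$. If $\kappa=0$, then $a=1$ and $\nu_1,\nu_2$ are constant, so Lemma \ref{Lker} applies on arbitrarily large rectangles.

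If $\kappa\ne0$, then $c=\kappa\sigma-2\nu_1\nu_2$ does not depend on $(x,y)$, and
\[
a=\chi\Big(2+\frac c{\nu_1\nu_2}\Big).
\]
Divide the plane into the rectangles $I\times J$ on which each $\nu_j$ has a fixed sign and $\mu_j\le|\nu_j|\le2\mu_j$, with $\mu_j\in2^{\mathbb Z}$. Here $|I|=\mu_2/|\kappa|$ and $|J|=\mu_1/|\kappa|$, so $|I||a_x|+|J||a_y|\les1$. Lemma \ref{Lker} applies on each rectangle, and the bounded factors $m_j\mu_j^{-1/2}$ are harmless since each depends on one variable. Finally, $a$ vanishes on the rectangle unless $\mu_1\mu_2\approx|c|$. This leaves $O(1)$ rectangles in each row and column, and \eqref{Lam} follows.

\subsection{Setting (T)}
Now $m_1m_2=(\mu_1\mu_2)^{\frac12}a$, where
\[
a=\chi_{A_1}(\xi)\chi_{A_2}(\xi)\chi_{B_1}(\eta_1)\chi_{B_2}(\eta_2).
\]
Tile the $(x,y)$ plane by $\ell_1\times\ell_2$ rectangles, where
\[
\ell_j^{-1}=2\max\big(\|\e_j\|_{A_1},\|\e_j\|_{A_2},\|\e_j\|_{B_j}\big).
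\]
If a rectangle meets the support of $a$, then $\xi\in3A_1\cap3A_2$ and $\eta_j\in3B_j$ throughout it. By \eqref{trans} and \eqref{grad}, Lemma \ref{Lker} applies there.

Suppose that $(x,y)$ and $(\bar x,\bar y)$ lie in the support of $a$ and $|y-\bar y|\le\ell_2$. Then $|x-\bar x|\|\e_1\|_{A_i}\le4+\frac12$ for $i=1,2$, and $|x-\bar x|\|\e_1\|_{B_1}\le4$. Hence $|x-\bar x|\le9\ell_1$. So each row contains $O(1)$ relevant rectangles, and by symmetry so does each column. This proves \eqref{Lam}.

\subsection{The end-point Strichartz norm}
It remains to treat the operators $e^{\epsilon\Delta}$ in setting (S), $n\ge3$. If both $T_1$ and $T_2$ are of this type, \eqref{Lam} follows from \eqref{KT}. By the symmetry noted after \eqref{Lam}, it now suffices to bound $w=W_TG$ in $L^2_tL^{2n/(n-2)}_x$, where $T(t)=\cB_{\e,m}(\cdot,v(t))$, $v=e^{it\Delta}g$ and $\|g\|\le1$. We split $G$ according to the sign of $\zeta\cdot\e$. We treat the part where $\zeta\cdot\e>0$; for the other part the two half-spaces below are exchanged.

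For an interval $J$, let $K_J(t)$ be the operator whose kernel on the Fourier side is
\[
m(\xi,\eta)\int_Je^{i(s-t)(|\xi|^2-|\eta|^2)}G(s,\zeta,\eta')\,ds,\qquad\zeta=\xi-\eta,\quad\eta=\eta'+x\e .
\]
Then $w(t)=K_{(t,\infty)}(t)v(t)$ and $K_\R(t)=e^{it\Delta}K_\R(0)e^{-it\Delta}$. Since
\[
|\xi|^2-|\eta|^2=|\zeta|^2+2\zeta\cdot\eta'+2x\,\zeta\cdot\e,
\]
Plancherel's theorem in $x$ shows that $K_J(t)$ has Hilbert--Schmidt norm $\les\|G\|$. The same formula shows that, as a function of $x$, the kernel has spectrum in $[0,\infty)$ if $J=(t,\infty)$, and in $(-\infty,0]$ if $J=(-\infty,t)$.

The physical kernel at $(z,z')$ is obtained by integrating against $e^{i(z\cdot\xi-z'\cdot\eta)}$, and $x$ enters this phase through $x(z-z')\cdot\e$. So the physical kernels of $K_{(t,\infty)}(t)$ and $K_{(-\infty,t)}(t)$ are supported in the half-spaces $(z-z')\cdot\e\le0$ and $(z-z')\cdot\e\ge0$ respectively. Their sum is the kernel of $K_\R(t)$. Hence, for a.e.\ $z$,
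\[
|w(t,z)|^2\le\int|K_\R(t)(z,z')|^2dz'=\sum_l|e^{it\Delta}f_l(z)|^2,
\]
where $f_l=K_\R(0)\varphi_l$ and $(\varphi_l)$ is an orthonormal basis of $L^2$. As $\sum_l\|f_l\|^2\les\|G\|^2$, the triangle inequality in $L^1_tL^{n/(n-2)}_x$ and \eqref{KT} give the required bound. This completes the proof of Proposition \ref{Pret}.

\section{Proof of Theorem \ref{MTl}}

Part i) was established in Section 2. We prove part ii) in both settings, which also completes the linear part of Theorem \ref{Tgen}.

On an interval $J$, the difference $W_TG-W_T(\one_JG)$ coincides with a free wave. Proposition \ref{Pret} therefore gives $\osc_J(W_TG)\les\|G\|_{L^2(J;E^*)}$. Summing the squares, we obtain
\begin{equation}\label{WX}
\|W_TG\|_X\les\|G\|_{L^2_tE^*}.
\end{equation}

Let $u(t)=-i\int_0^tS(t-s)F(s)\,ds$. For a bounded interval $I$ with endpoints $a<b$, put $d_I=N_I(u-u^a)$. This is finite by Minkowski's inequality and \eqref{K1}, and $\osc_I(u)\le d_I$. For $c\in I$, Fubini's theorem gives
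\begin{align*}
\la(u-u^a)(c),S(c)f\ra&=-i\la F,\one_{(a,c)}S(\cdot)f\ra,\\
\int_I\la T(u-u^a),G\ra\,dt&=-i\la F,\one_{(a,b)}W_T(\one_IG)\ra .
\end{align*}
By the definition of $N_I$ and \eqref{WX}, we can therefore find an interval $I'\subset I$ and a function $\psi_I$ such that
\[
\|\psi_I\|_X\les1,\qquad\la F,\one_{I'}\psi_I\ra\ge\tfrac12d_I .
\]
For a finite family of disjoint bounded intervals, the hypothesis on $F$ and Lemma \ref{Lcat} give
\[
\frac12\sum_Id_I^2\le\Big\la F,\sum_Id_I\one_{I'}\psi_I\Big\ra\les C\Big(\sum_Id_I^2\Big)^{\frac12}.
\]
Hence $\sum_I\osc_I(u)^2\les C^2$. Since $u^0=0$, \eqref{base} shows that $N_{[-L,L]}(u)\les C$ for all $L$, and so $N_\R(u)\les C$. This also controls the unbounded intervals, of which a disjoint family contains at most two. The proof is complete.

\smallskip
We record a consequence which is useful in nonlinear problems. Let $Q_{\le j}$ be the usual smooth projection to modulations $|\tau+|\xi|^2|\les2^j$.

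\begin{lemma}
In setting (S), the operators $Q_{\le j}$ are bounded on $X$, uniformly in $j$.
\end{lemma}

\begin{proof}
By scaling we may take $j=0$. Let $\|u\|_X=1$, $w=Q_{\le0}u$, $u_*=S(-t)u$ and $w_*=S(-t)w$. Then $w_*$ is the convolution in time of $u_*$ with a Schwartz function of integral one. Let $I_l=[l,l+1)$. By \eqref{base} and the argument of Lemma \ref{Lcat}, $\sum_l\|\one_{I_l}(u-u^l)\|_X^2\les1$. Theorem \ref{MTl} applies to forcing terms in $L^1_tL^2_x$, so
\[
\|\one_{I_l}(w-u^l)\|_X\les\|w_*(l)-u_*(l)\|+\int_{I_l}\|w_*'\|\,dt\les\int\frac{\|u_*(l+s)-u_*(l)\|}{1+s^2}\,ds .
\]
The $V^2_\Delta$ bound gives $\sum_l\|u_*(l+s)-u_*(l)\|^2\les1+|s|$, so the right side is $O(1)$ in $\ell^2_l$. Lemma \ref{Lcat} now bounds $\one_{[-L,L)}(u-w)$ in $X$, uniformly in $L\in\mathbb N$, and we let $L\to\infty$.
\end{proof}

\section{The bilinear estimate: Proof of Theorems \ref{MTbil} and \ref{Tgen}}

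Both theorems follow from the next result.

\begin{proposition}\label{Psew}
In either setting, let $(\Psi,\e,m)$ be admissible for $\Phi$, and let $\cB=\cB_{\e,m}$. If $u$ and $v$ have norm at most one in the spaces associated with $\Phi$ and $\Psi$, then $\|\cB(u,v)\|_{L^2_tL^2}\les1$.
\end{proposition}

\begin{proof}
Below, $v^s$, $N_J(v)$ and $\osc_J(v)$ refer to the flow $S_\Psi$. By the definition of $N_J$ and \eqref{sym}, for every $w$ and every interval $J$,
\begin{equation}\label{half}
\|\cB(w,S_\Psi g)\|_{L^2(J;L^2)}\le N_J(w)\|g\|,\qquad\|\cB(S_\Phi f,w)\|_{L^2(J;L^2)}\le\|f\|N_J(w),
\end{equation}
with $N_J$ taken for $\Phi$ in the first bound and for $\Psi$ in the second.

Fix $a<b$ and $G$ with $\|G\|_{L^2_tL^2}\le1$. For a partition $\mathcal P=\{a=t_0<\dots<t_N=b\}$, set
\[
\mathcal R(\mathcal P)=\sum_{j=0}^{N-1}\int_{t_j}^{t_{j+1}}\big\la\cB(u-u^{t_j},v-v^{t_j}),G\big\ra\,dt .
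\]
The operator $\cB$ is bounded, and $u,v$ are bounded and continuous almost everywhere. By dominated convergence, $\mathcal R(\mathcal P)\to0$ as the mesh of $\mathcal P$ tends to zero.

Suppose that $N\ge2$, and let $J_j=[t_{j-1},t_{j+1})$ for $1\le j\le N-1$. These intervals form two disjoint families. Hence there is an index $j$ with
\begin{equation}\label{pig}
\osc_{J_j}(u)^2+\osc_{J_j}(v)^2+\|G\|_{L^2(J_j;L^2)}^2\le\frac6{N-1}.
\end{equation}
Put $s=t_{j-1}$ and $r=t_j$. Removing $r$ from the partition changes $\mathcal R$ by
\[
\int_r^{t_{j+1}}\big\la\cB(u^r-u^s,v-v^s)+\cB(u-u^r,v^r-v^s),G\big\ra\,dt .
\]
Each term contains a free wave. By \eqref{base}, the free waves $u^r-u^s$ and $v^r-v^s$ have $L^2_x$ norms $\les\osc_{J_j}(u)$ and $\les\osc_{J_j}(v)$. By \eqref{half}, \eqref{base} and \eqref{pig}, the change is
\[
\les\osc_{J_j}(u)\,\osc_{J_j}(v)\,\|G\|_{L^2(J_j;L^2)}\les(N-1)^{-\frac32}.
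\]

We remove the interior points one at a time in this way. Since $\sum N^{-3/2}$ converges, $|\mathcal R(\mathcal P)-\mathcal R(\{a,b\})|\les1$. Letting the mesh tend to zero and taking the supremum over $G$, we find that
\[
\|\cB(u-u^a,v-v^a)\|_{L^2([a,b];L^2)}\les1 .
\]
Finally,
\[
\cB(u,v)=\cB(u-u^a,v-v^a)+\cB(u^a,v)+\cB(u-u^a,v^a),
\]
and the last two terms are controlled by \eqref{half}. We conclude by letting $a\to-\infty$ and $b\to\infty$.
\end{proof}

In setting (S), we let $L\to\infty$. Monotone convergence and \eqref{BN} give Theorem \ref{MTbil}.

In setting (T), let $u,v$ be localized in $A,B$. Since $m=\mu^{1/2}$ on $A\times B$, formula \eqref{prod} holds with $\mu$ in place of $|\zeta\cdot\e|$ and $\cB_{\e,m}$ in place of $\cB_\e$. The set $\pi_\e(B\cap(A-\zeta))$ has measure at most $\min(|\pi_\e A|,|\pi_\e B|)$. Since $|uv|=|u\bar v|$, Cauchy--Schwarz in $\eta'$ gives \eqref{bilG}. This completes the proof of Theorem \ref{Tgen}.

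\section{Applications: optimal constants and the wave equation}

\subsection{Proof of Theorem \ref{Topt}}
We may assume that $0<C(A,B)<\infty$ and $\|u\|_X=\|v\|_X=1$. We estimate $u\bar v$, which is localized in $A-B$.

We begin with a lower bound for $C(A,B)$. Let $R'=\prod_j(-\rho_j,\rho_j)$, and suppose that $a+R'\subset A$ and $b+R'\subset B$. Let $\hat f,\hat g$ be the $L^2$ normalized indicator functions of these two boxes. For a small $c>0$, both free waves have modulus $\ges|R'|^{1/2}$ on the set
\[
|t|\max_j\rho_j(|a_j-b_j|+\rho_j)\le c,\qquad\rho_j|x_j-2ta_j|\le c\quad(1\le j\le n).
\]
Therefore
\begin{equation}\label{low}
C(A,B)^2\ges\frac{\rho_1\cdots\rho_n}{\max_j\rho_j(|a_j-b_j|+\rho_j)} .
\end{equation}
If $n=1$, we let $\rho_1\to0$ and find that $|\zeta|^{-1}\les C(A,B)^2$ on $A-B$. The theorem then follows from \eqref{null}.

Let $n\ge2$. After a rotation, $R=\prod_j(-\lambda_j,\lambda_j)$ with $\lambda_1\le\dots\le\lambda_n$. Let $\e_1,\dots,\e_n$ be the coordinate vectors and put $\Pi=\lambda_1\cdots\lambda_{n-1}$. Given $\zeta\in A-B$ and $r\in[\lambda_{n-1},\lambda_n]$, take $\rho=(\lambda_1,\dots,\lambda_{n-1},r)$. By hypothesis b) we can choose $a,b$ in \eqref{low} with $|a_j-b_j-\zeta_j|\les\rho_j$ for all $j$. Set $\mu=c\,\Pi/C(A,B)^2$, with $c=c(n,M)$ small. Then \eqref{low} gives
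\begin{equation}\label{gap}
\max\Big(r,\ |\zeta_n|,\ \max_{j<n}\frac{\lambda_j|\zeta_j|}r\Big)>\mu\qquad\text{for all }\zeta\in A-B,\quad r\in[\lambda_{n-1},\lambda_n].
\end{equation}
Our goal is the bound $\|u\bar v\|_{L^2_{t,x}}^2\les\Pi/\mu$.

By hypothesis a), each set $B\cap(A-\zeta)$ lies in a translate of $MR$. So \eqref{prod}, Cauchy--Schwarz and Theorem \ref{MTbil} give, for every $d>0$ and $1\le j\le n$,
\begin{equation}\label{dir}
\|P_{\{\lambda_j|\zeta_j|>d\}}(u\bar v)\|_{L^2_{t,x}}^2\les\frac{\Pi\lambda_n}d .
\end{equation}

\emph{Case 1: $\mu\ge\lambda_n$.} Take $r=\lambda_n$ in \eqref{gap}. Each $\zeta\in A-B$ satisfies $\lambda_j|\zeta_j|>\mu\lambda_n$ for some $j\le n$, and \eqref{dir} gives the result.

\emph{Case 2: $\mu\le\lambda_{n-1}$.} Write $x=(x',x'')\in\R^{n-2}\times\R^2$. In the convolution formula for $\widehat{u\bar v}(\zeta)$, apply Cauchy--Schwarz in the first $n-2$ variables. By Plancherel's theorem,
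\[
\|u\bar v\|^2_{L^2_{t,x}}\les\frac\Pi{\lambda_{n-1}}\|u\|^2_{L^4_{t,x''}L^2_{x'}}\|v\|^2_{L^4_{t,x''}L^2_{x'}} .
\]
For free waves, the norms on the right are controlled by Minkowski's inequality and the $L^4$ Strichartz estimate in two dimensions. By Section \ref{sUV} they are $O(1)$ for $u$ and $v$. This suffices, as $\mu\le\lambda_{n-1}$.

\emph{Case 3: $\lambda_{n-1}<\mu<\lambda_n$.} Take $r=\mu$ in \eqref{gap}. Then $A-B$ is covered by the sets
\[
\Omega_n=\{|\zeta_n|>\mu\},\qquad\Omega_j=\{\lambda_j|\zeta_j|>\mu^2\}\quad(j<n).
\]
Let $u_h(t,x)=u(t,x+h\e_n)$. By \eqref{dir} and translation invariance,
\begin{equation}\label{c3a}
\sup_h\|P_{\Omega_n}(u_h\bar v)\|^2_{L^2_{t,x}}\les\frac\Pi\mu .
\end{equation}
For $j<n$ we have $\cB_{\e_j}(u_h,v)=e^{ih(\zeta_n+\eta_n)}\cB_{\e_j}(u,v)$, and $\eta_n$ is one of the coordinates of $\eta'$. In \eqref{prod} we use Plancherel's theorem in $h$, and Cauchy--Schwarz in the other $n-2$ coordinates of $\eta'$. With Theorem \ref{MTbil}, this gives
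\begin{equation}\label{c3b}
\int_\R\|P_{\Omega_j}(u_h\bar v)\|^2_{L^2_{t,x}}\,dh\les\sup_{\zeta\in\Omega_j}\frac\Pi{\lambda_j|\zeta_j|}\le\frac\Pi{\mu^2}.
\end{equation}
It remains to estimate $u\bar v$ outside $\Omega_n$. We have $\one_{\{|\zeta_n|\le\mu\}}\les\int\mu e^{-\mu^2h^2}e^{ih\zeta_n}dh$. Moreover, at each time,
\[
2|\la u_h\bar v_h,u\bar v\ra|\le\|u_h\bar v\|^2+\|u\bar v_h\|^2=\|u_h\bar v\|^2+\|u_{-h}\bar v\|^2 .
\]
Hence, by \eqref{c3a} and \eqref{c3b},
\[
\|P_{\Omega_n^c}(u\bar v)\|^2_{L^2_{t,x}}\les\sum_{j=1}^n\int\mu e^{-\mu^2h^2}\|P_{\Omega_j}(u_h\bar v)\|^2_{L^2_{t,x}}\,dh\les\frac\Pi\mu .
\]
Together with \eqref{c3a} for $h=0$, this proves the theorem.

\subsection{The wave equation}\label{swave}
Let $n\ge2$ and $\Phi=\Psi=-|\xi|$. Suppose that $u,v$ are localized at frequencies $\approx2^{k_1}$ and $\approx2^{k_2}$, $k_1\le k_2$, in sectors of aperture $\les\theta$ and angular separation $\approx\theta$, where $0<\theta\le1$. We claim that, for a suitable fixed $M$,
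\begin{equation}\label{wave}
\|uv\|_{L^2_{t,x}}\les2^{\frac{(n-1)k_1}2}\theta^{\frac{n-3}2}\|u\|_{X_\Phi}\|v\|_{X_\Phi}.
\end{equation}

We split $u$ and $v$ into $O(1)$ pieces by smooth cut-offs, whose kernels are bounded in $L^1$. We may then assume that $u$ is localized in a box $A$ with center $\lambda\omega$, where $|\omega|=1$ and $\lambda\approx2^{k_1}$. This box has side $c\lambda$ along $\omega$ and sides $c\theta\lambda$ across, with $c$ small. Likewise $v$ is localized in a box $B$ with center $\lambda'\omega'$, and $|\omega-\omega'|\approx\theta$.

Take $\e=(\omega-\omega')/|\omega-\omega'|$. On $3A$ we have $\partial_\e|\xi|=\e\cdot\omega+O(c\theta)$, and similarly on $3B$. So the first condition in \eqref{trans} holds with $\mu\approx\theta$. Since $|\e\cdot\omega|=\frac12|\omega-\omega'|\les\theta$, on $3A$ we also have
\[
\theta\|\e\|_A\ges\lambda^{-1}(|\pi_\omega\e|+\theta)\ges\lambda^{-1}\ges\big|\partial_\e^2|\xi|\big|,
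\]
and similarly on $3B$. Finally $|\pi_\e A|\les\lambda(\theta\lambda)^{n-2}$, so \eqref{wave} follows from \eqref{bilG}.

\section{The trilinear obstruction: Proof of Theorem \ref{Tneg}}

In this section $x=(x',x'')\in\R^2\times\R^{n-2}$, and the variable $x''$ is absent when $n=2$. Let $\Sigma_2$ and $\Sigma_3$ be the arcs of the unit circle of length $\frac1{10}$ centered at $(1,0)$ and $(0,1)$. We take $A_1=\{|\xi'|\le1,\ |\xi''|\le1\}$ and
\[
A_j=\{(r\omega,\xi''):\ |r-1|\le\delta,\ \omega\in\Sigma_j,\ |\xi''|\le\delta^{\frac12}\},\qquad j=2,3 .
\]
Thus $|A_2|=|A_3|\approx\delta^{n/2}$.

\textbf{Step 1: The estimate for free waves.} Let $u_j=e^{it\Delta}f_j$. We use polar coordinates in $\xi'$, Plancherel's theorem in $(t,x'')$, and Cauchy--Schwarz in the angle. This gives
\[
\|u_1\|_{L^\infty_{x'}L^2_{t,x''}}\les\|f_1\| .
\]
For $j=2,3$ we have
\[
\sup_{t,x''}|u_j(t,x)|\les\iint\Big|\int_{\Sigma_j}e^{irx'\cdot\omega}\hat f_j(r\omega,\xi'')\,d\omega\Big|\,dr\,d\xi'',
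\]
where $(r,\xi'')$ ranges over a set of measure $\approx\delta^{n/2}$. The map $(\omega_2,\omega_3)\mapsto r_2\omega_2+r_3\omega_3$ is injective on $\Sigma_2\times\Sigma_3$, with Jacobian $\approx1$. By Plancherel's theorem, the product of the two inner integrals is bounded in $L^2_{x'}$ by a constant times the product of the $L^2(\Sigma_j)$ norms of the integrands. The Minkowski and Cauchy--Schwarz inequalities then give
\[
\|u_2u_3\|_{L^2_{x'}L^\infty_{t,x''}}\les\delta^{\frac n2}\|f_2\|\|f_3\|,
\]
and \eqref{tri} follows.

\textbf{Step 2: A consequence of transference.} Take $\hat f_j=|A_j|^{-1/2}\one_{A_j}$ for $j=2,3$. For a small fixed $c>0$ and $\tau=c/\delta$, we have $|u_2u_3|\ges\delta^{n/2}$ on
\[
\Gamma=\{0\le t\le\tau,\ |x'|\le c,\ |x''|\le c\delta^{-\frac12}\}.
\]
So \eqref{triZ} implies that
\begin{equation}\label{tube}
\|u\|_{L^2(\Gamma)}\les K\|u\|_Z\qquad\text{for all }u\in Z\text{ localized in }A_1 .
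\end{equation}

Let $P=\chi(|D'|)\chi(|D''|)$, where $\chi\in C_c^\infty(-1,1)$ is real and equals one near zero. Choose smooth functions $b_1,b_2\ge0$ with unit $L^2$ norms, supported in the balls of radius $c$ of $\R^2$ and $\R^{n-2}$. Put
\[
G(t,x)=\one_{[0,\tau]}(t)\,b_1(x')\,\delta^{\frac{n-2}4}b_2(\delta^{\frac12}x'').
\]
Then $G$ is supported in $\Gamma$ and $\|G\|_{L^2_{t,x}}=\tau^{1/2}$. Since $P$ is bounded on $Z$, \eqref{tube} gives $|\la PG,\phi\ra|\les K\tau^{1/2}\|\phi\|_Z$ for all $\phi\in Z$. By the duality property, the solution $u$ with forcing $PG$ and $u(0)=0$ satisfies $\|u\|_Z\les K\tau^{1/2}$. It is localized in $A_1$, so a second use of \eqref{tube} gives
\begin{equation}\label{upper}
|\la u,G\ra|\les K^2\tau .
\end{equation}

\textbf{Step 3: The logarithm.} By Duhamel's formula,
\[
\la u,G\ra=-i\int_0^\tau(\tau-s)\alpha(s)\beta(s)\,ds,
\]
where $\alpha$ and $\beta$ are bounded and, for $s\ge1$,
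\begin{align*}
\alpha(s)&=\int_{\R^2}e^{-is|\xi'|^2}\chi(|\xi'|)|\hat b_1(\xi')|^2d\xi'=\frac{\pi|\hat b_1(0)|^2}{is}+O(s^{-2}),\\
\beta(s)&=\int_{\R^{n-2}}e^{-is\delta|\xi''|^2}\chi(\delta^{\frac12}|\xi''|)|\hat b_2(\xi'')|^2d\xi''=1+O(\delta s).
\end{align*}
The first expansion is stationary phase, and $\beta=1$ when $n=2$. The range $s\le1$ and the error terms contribute $O(\tau)$. As $\hat b_1(0)\ne0$, we obtain $|\la u,G\ra|\ges\tau\log\tau$ for small $\delta$. Comparing with \eqref{upper} gives $K^2\ges\log\frac1\delta$, which proves the theorem.

\smallskip
The duality property was used only for a forcing term localized in $A_1$, and a Galilean transformation moves all three sets into one dyadic annulus. So the obstruction applies equally to spaces adapted to a dyadic frequency.

\section{Appendix}

Here we prove Lemma \ref{Lker}. We show that the kernel $a/(\sigma+i\epsilon)$ has norm $\les(\mu_1\mu_2)^{-1/2}$. By symmetry we may assume that $\mu_1|I|\le\mu_2|J|$.

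Let $I_0$ be the compact set of $x\in I$ for which $\sigma(x,\cdot)$ has a zero $\phi(x)\in J$. This zero is unique. For $x,\bar x\in I_0$,
\begin{equation}\label{bilip}
\mu_1|x-\bar x|\approx|\sigma(\bar x,\phi(x))|\approx\mu_2|\phi(x)-\phi(\bar x)| .
\end{equation}
For $x\in I_0$ put $\ell(x,y)=\sigma_y(x,\phi(x))(y-\phi(x))$. Then
\[
|\sigma|\approx|\ell|\approx\mu_2|y-\phi(x)|,\qquad|\sigma-\ell|\les\mu_2|J|^{-1}|y-\phi(x)|^2,
\]
and so
\[
\frac{a(x,y)}{\sigma+i\epsilon}=\frac{a(x,\phi(x))}{\ell+i\epsilon}+O\Big(\frac1{\mu_2|J|}\Big).
\]
The error has Hilbert--Schmidt norm $\les\mu_2^{-1}(|I|/|J|)^{1/2}\le(\mu_1\mu_2)^{-1/2}$. The main term, applied to $q\in L^2(J)$, is $\les\mu_2^{-1}q^*(\phi(x))$ in absolute value, where
\[
q^*(z)=\sup_{b\ne0}\Big|\int_J\frac{q(y)\,dy}{y-z+ib}\Big| .
\]
These Cauchy integrals are constant multiples of the Poisson integrals of the positive and negative frequency parts of $q$. So $\|q^*\|\les\|q\|$, by the Hardy--Littlewood maximal theorem. By \eqref{bilip}, $\|q^*\circ\phi\|_{L^2(I_0)}\les(\mu_2/\mu_1)^{1/2}\|q\|$. This gives the required bound on $I_0\times J$.

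For $x\notin I_0$, the function $|\sigma(x,\cdot)|$ is monotone, and it is smallest at an endpoint $y_0$ of $J$. We split $I\setminus I_0$ according to this endpoint, and let $x_0$ minimize $|\sigma(\cdot,y_0)|$ on $I$. Then
\[
|\sigma(x,y)|\ges|\sigma(x,y_0)|+\mu_2|y-y_0|\ges\mu_1|x-x_0|+\mu_2|y-y_0| .
\]
By Hilbert's inequality, the kernel $(\mu_1|x|+\mu_2|y|)^{-1}$ has norm $\les(\mu_1\mu_2)^{-1/2}$ on $L^2(\R)$. This completes the proof.

\begin{thebibliography}{99}

\bibitem{Be} I. Bejenaru, \emph{A new resolution space for nonlinear Schr\"odinger equations and applications}, arXiv:2606.13927.

\bibitem{BBC} I. Bejenaru, V. Borges and T. Chan, \emph{Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D}, arXiv:2610.22237.

\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces}, Ann. of Math. \textbf{173} (2011), 1443--1506.

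\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), 253--283.

\bibitem{Ca} T. Candy, \emph{Multi-scale bilinear restriction estimates for general phases}, Math. Ann. \textbf{375} (2019), 777--843.

\bibitem{CH} T. Candy and S. Herr, \emph{On the division problem for the wave maps equation}, Ann. PDE \textbf{4} (2018), arXiv:1807.02066.

\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. \textbf{165} (2016), 3435--3516.

\bibitem{Gu} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. \textbf{216} (2004), 86--140.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

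\bibitem{Ha} S. Hadama, \emph{Small-data $L^2$ theory for the intermediate NLS and the Calogero--Moser derivative NLS}, arXiv:2608.01138.

\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. \textbf{1} (1989), 481--496.

\bibitem{KeT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KoT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana \textbf{14} (1998), 215--310.

\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{11} (1998), 201--222.

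\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{Ta} D. Tataru, \emph{On global existence and scattering for the wave maps equation}, Amer. J. Math. \textbf{123} (2001), 37--77.

\bibitem{Yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. \textbf{67} (1936), 251--282.

\end{thebibliography}

\end{document}
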